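\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
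\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dS}{\,{\rm d}S}

\begin{document}

\title{\bf Global weak solutions of the two--fluid Euler system with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two ideal incompressible fluids of arbitrary positive densities, separated by a sharp
interface with surface tension, in two or three space dimensions. We show that every smooth vortex
sheet, of any size and shape, gives rise to infinitely many global in time weak solutions.
\begin{itemize}
\item The total energy never exceeds its initial value. It can be kept constant, or made to decrease.
\item The interface remains an embedded hypersurface of class $C^r$ for all times, with $r$ as large
as we please. No varifold, Young measure or defect measure enters the equations.
\item All piecewise smooth irrotational data admit a global weak solution with constant energy.
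\end{itemize}
The main ingredient is a continuation principle: an arbitrarily small Reynolds stress suffices to keep
a two--fluid flow regular forever.
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:} 35Q31, 35R35, 35D30, 76B45, 76B47

\medbreak
\noindent{\bf Keywords:} two--fluid Euler system, vortex sheet, surface tension, global existence,
admissible weak solution, convex integration

\tableofcontents
}

\section{Introduction}
\label{i}

Two immiscible, inviscid and incompressible fluids of constant densities $\vr_\pm>0$, which occupy
regions $\Omega^\pm_t$ separated by an interface $\Gamma_t$, move according to the system
\begin{align}
\vr_\pm(\partial_t u+u\cdot\nabla u)+\nabla p=-\vr_\pm\nabla G,\quad \Div u&=0
&&\mbox{in }\Omega_t^\pm, \label{i1}\\
u^+\cdot n=u^-\cdot n&=V_\Gamma &&\mbox{on }\Gamma_t, \label{i2}\\
p^--p^+&=\sigma H &&\mbox{on }\Gamma_t. \label{i3}
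\end{align}
Here $u$ is the velocity, $p$ the pressure, $n$ the unit normal pointing into $\Omega^+_t$, $V_\Gamma$
the normal velocity of the interface, $H=\Div_\Gamma n$ its mean curvature, and $\sigma>0$ the
coefficient of surface tension. We take $d=2,3$. The container $\Omega$ is either the torus
$\T=(\R/2\mathbb{Z})^d$, with $G=0$, or the channel $(\R/2\mathbb{Z})^{d-1}\times(0,1)$, with
impermeable walls and the gravitational potential $G=gx_d$, $g\in\R$. Writing $\vr=\vr_\pm$ in
$\Omega^\pm_t$, we have the total energy
\begin{equation}\label{i4}
E(t)=\int_\Omega\Big(\frac12\vr|u|^2+\vr G\Big)\dx+\sigma|\Gamma_t|.
\end{equation}

The tangential velocities of the two fluids need not agree. In general the \emph{slip} $[u]=u^+-u^-$
is non--zero, and $\Gamma_t$ is a vortex sheet. Let us recall what is known about the Cauchy problem.
\begin{itemize}
\item Smooth solutions exist for a short time, see Ambrose \cite{Amb}, Ambrose and Masmoudi \cite{AM},
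Cheng, Coutand, and Shkoller \cite{CCS}, Shatah and Zeng \cite{SZ}. They cannot be expected to
persist, cf.\ the computations in \cite{HLS} and the breakdown result of Coutand \cite{Cou}.
\item The large data theory with surface tension has been developed for viscous fluids, see Plotnikov
\cite{Plo}, Abels \cite{Abe}, Fischer and Hensel \cite{FH}. The capillary force is there exerted by a
varifold, which is not known to coincide with the boundary between the fluids.
\item For $\sigma=0$ and $\vr_+=\vr_-$ we recover the Euler system for a single fluid. Planar sheets
of one sign were treated by Delort \cite{Del}. Convex integration gives solutions satisfying the energy
inequality for flat sheets (Sz\'ekelyhidi \cite{Sze}), for curved planar sheets (Mengual and
Sz\'ekelyhidi \cite{MS}), and for large classes of rough data (Cheskidov, Zeng, and Zhang \cite{CZZ}).
Very recently, Demmel and Wiedemann \cite{DW} obtained them for all data in $L^2$.
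\item For $\sigma=0$ and $\vr_+\ne\vr_-$, Gebhard, Kolumb\'an, and Sz\'ekelyhidi \cite{GKS} constructed
solutions that start from a flat interface and mix the two fluids.
\end{itemize}

These constructions do not extend to $\sigma>0$. Mixing gives no control of the surface energy, and the
convex combinations and mollifications used in \cite{DW} destroy a sharp interface. As far as we know,
the existence of global weak solutions of \eqref{i1}--\eqref{i3} for large data has remained open. We
prove it for all smooth vortex sheets.

\subsection{Two--step construction}

We first construct a regular motion of the two fluids that satisfies the kinematic conditions exactly,
and the momentum balance up to a residual force $\F$. In the spirit of the energy--variational solutions
of Eiter and Lasarzik \cite{EL}, we measure this force by
\begin{equation}\label{i5}
\|\F\|_*=\sup\Big\{\langle\F,\psi\rangle\ \Big|\ \psi\in C^\infty,\ \Div\psi=0,\
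\|\DD\psi\|_{L^\infty}\le1\Big\},\qquad \DD\psi=\frac12(\nabla\psi+\nabla\psi^T).
\end{equation}
The method of De Lellis and Sz\'ekelyhidi \cite{DS} removes the residual by oscillations of the
velocity, at the expense of $\frac d2\|\F\|_*$ in energy. We confine the oscillations to the interior of
the fluids, as Feireisl and M\'acha \cite{FM} did for a fluid surrounding rigid bodies, so that the
interface is not affected. Everything is thus reduced to finding a regular motion such that
\begin{equation}\label{i6}
E(t)+\frac d2\|\F(t)\|_*<E(0)\quad\mbox{for \emph{all} } t>0.
\end{equation}

In the first step we achieve \eqref{i6} for small times, by exchanging momentum between the fluids in a
thin layer around the interface. This is the mechanism of \cite{Sze}, \cite{MS}. We show that it works
for curved capillary interfaces and unequal densities, and also if the slip appears only at a higher
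order in time.

The second step is the core of the paper. We show that any regular state can be continued for all times
with $\|\F\|_*$ arbitrarily small. A force of size $\alpha$ in the norm \eqref{i5} can dissipate energy
at the rate $\alpha\|\DD u\|_{L^\infty}$. Since the energy is finite, the total strain stays finite,
and the interface can neither pinch off nor touch itself. The difficulty is to regularise the equations
so that the error is small in the norm \eqref{i5} at every instant, although the capillary force is
concentrated on a surface across which the density jumps. For this we prove an $L^\infty$ estimate for
a regularised, density weighted Helmholtz projection, with a constant independent of the interface.

\subsection{Main objectives}

We establish the following properties of the system \eqref{i1}--\eqref{i3}.
\begin{itemize}
\item {\bf Global existence.} Piecewise smooth data with $[u_0]\not\equiv0$ admit infinitely many global
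weak solutions with $E(t)\le E(0)$ for all $t$. No smallness, symmetry or stability condition is
imposed. It is in fact enough that the slip of the formal power series solution does not vanish to
infinite order, see Theorem \ref{mT1}.
\item {\bf Regularity of the interface.} Given $r\ge3$, the solutions can be chosen so that $\Gamma_t$ is
the image of $\Gamma_0$ under a volume preserving $C^r$ diffeomorphism for every $t$, see
Section \ref{c} and Theorem \ref{mT1}.
\item {\bf Prescribed energy.} The energy may be constant, or follow any continuous profile slightly
below the constant one, see Theorem \ref{mT1}.
\item {\bf Irrotational data.} For data that are irrotational in each fluid, global existence holds with
no condition on the slip, see Theorem \ref{mT2}.
\end{itemize}

\section{Weak solutions and subsolutions}
\label{w}

We fix an integer $r\ge3$. Matrices carry the Euclidean norm, $(\nabla\psi)_{ij}=\partial_j\psi_i$, and
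$(\Div\bA)_i=\sum_j\partial_j\bA_{ij}$. A field is \emph{solenoidal} if its distributional divergence
vanishes.

The \emph{data} consist of a smooth, closed, embedded hypersurface $\Gamma_0\subset\Omega$, not
necessarily connected, which is the common boundary in $\Omega$ of two disjoint open sets $\Omega_0^\pm$
with $\Omega=\Omega_0^+\cup\Gamma_0\cup\Omega_0^-$, and of a solenoidal velocity $u_0$ tangent to
$\partial\Omega$. We suppose that $u_0$ is \emph{piecewise smooth}, meaning $C^\infty$ up to the boundary
in each of $\Omega_0^\pm$. The initial density and energy are denoted by $\vr_0$ and $E_0$.

\subsection{Weak solutions}

We use the inviscid form of the formulation in \cite{Abe}, \cite{FH}, with the varifold replaced by the
interface itself.

\begin{Definition}[{\bf Admissible weak solution}]\label{wD1}
Let $\chi\in L^\infty(0,\infty;BV(\Omega;\{0,1\}))\cap C([0,\infty);L^1(\Omega))$ and
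$u\in C_{\rm weak}([0,\infty);L^2(\Omega;\R^d))$. Set $\vr=\vr_-\chi+\vr_+(1-\chi)$, and let $\Gamma_t$ be
the reduced boundary of $\{\chi(t)=1\}$ in $\Omega$. The pair $(\chi,u)$ is an \emph{admissible weak
solution} if it satisfies the following conditions.
\begin{itemize}
\item Incompressibility and transport: for all $\varphi\in C^1_c([0,\infty)\times\overline\Omega)$,
\begin{equation}\label{w1}
\int_0^\infty\!\!\int_\Omega u\cdot\nabla\varphi\dx\dt=0,\qquad
\int_0^\infty\!\!\int_\Omega\chi(\partial_t\varphi+u\cdot\nabla\varphi)\dx\dt
=-\int_{\Omega_0^-}\varphi(0)\dx.
\end{equation}
\item Momentum balance: for all $\psi\in C^1_c([0,\infty)\times\overline\Omega;\R^d)$ that are solenoidal
and tangent to $\partial\Omega$,
\begin{align}
\int_0^\infty\!\!\int_\Omega&\big(\vr u\cdot\partial_t\psi+\vr u\otimes u:\nabla\psi
-\vr\nabla G\cdot\psi\big)\dx\dt\nonumber\\
&=\sigma\int_0^\infty\!\!\int_{\Gamma_t}(\bI-n\otimes n):\nabla\psi\dS\dt
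-\int_\Omega\vr_0u_0\cdot\psi(0)\dx.\label{w2}
\end{align}
\item Energy inequality: $E(t)\le E_0$ for all $t\ge0$.
\end{itemize}
\end{Definition}

The channel is reduced to the torus by the reflection $\iota(x',x_d)=(x',-x_d)$. We extend scalars evenly
and vector fields by $u(\iota x)=\iota u(x)$. In particular, $G=g|x_d|$ for $|x_d|\le1$, and all energies
are doubled. Piecewise regularity is then understood up to the walls $x_d=0,1$, not across them. A
symmetric weak solution on $\T$ whose interface avoids the walls restricts to a weak solution in the
channel, since the symmetric extension of a test function is Lipschitz and may be mollified. Each
construction below either commutes with $\iota$ or is made symmetric by averaging with the mirror image.
Symmetric flows preserve the walls, so the interface never meets them. \emph{From now on we work on
$\T$}, all motions being symmetric in the case of the channel.

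\subsection{Regular motions}

\begin{Definition}[{\bf Regular motion}]\label{wD2}
A \emph{regular motion} on a compact time interval $I$ consists of volume preserving diffeomorphisms
$\Psi_t$ of $\T$, $\Psi\in C^1(I;C^r)$, and a velocity $u$. We set $\Omega_t^\pm=\Psi_t(\Omega_0^\pm)$,
$\Gamma_t=\Psi_t(\Gamma_0)$. The velocity is required to be solenoidal, of class $C^1$ in $(t,x)$ up to
the boundary in each phase, and to satisfy \eqref{i2}.
\end{Definition}

We shall need three simple facts.
\begin{enumerate}
\item {\bf Residual force.} Put $h=\sigma H+(\vr_--\vr_+)G$ on $\Gamma_t$. For a piecewise $C^1$ solenoidal
field $\psi$ we define
\begin{equation}\label{w3}
\langle\F(t),\psi\rangle=\int_{\T\setminus\Gamma_t}\vr(\partial_tu+u\cdot\nabla u)\cdot\psi\dx
+\int_{\Gamma_t}h\,\psi\cdot n\dS.
\end{equation}
For smooth $\psi$, the last integral equals
$\sigma\int_{\Gamma_t}(\bI-n\otimes n):\nabla\psi\dS+\int_\T\vr\nabla G\cdot\psi\dx$. It vanishes for
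constant $\psi$, by symmetry if $g\ne0$. The transport theorem gives
\begin{equation}\label{w4}
\frac{\rm d}{\dt}E=\langle\F,u\rangle
\end{equation}
and, for smooth $\psi$ independent of $t$,
\begin{equation}\label{w5}
\langle\F,\psi\rangle=\frac{\rm d}{\dt}\int_\T\vr u\cdot\psi\dx-\int_\T\vr u\otimes u:\DD\psi\dx
+\int_{\Gamma_t}h\,\psi\cdot n\dS.
\end{equation}

\item {\bf Test functions.} If $\|\DD\psi\|_{L^\infty}\le1$, Korn's inequality yields
$\|\nabla\psi\|_{L^q}\le C_q$ for all $1<q<\infty$. Hence the oscillation of $\psi$ is bounded by a
constant $C_K\ge1$. We set
\[
\cT=\Big\{\psi\in C^\infty(\T;\R^d)\ \Big|\ \Div\psi=0,\ \|\DD\psi\|_{L^\infty}\le1,\
\|\psi\|_{L^\infty}\le C_K\Big\},\qquad |\F|_\cT=\sup_{\psi\in\cT}\langle\F,\psi\rangle.
\]
The family $\cT$ is bounded in every $W^{1,q}$, $q<\infty$, and is therefore equicontinuous.

\item {\bf Adjusting the total momentum.} Consider a motion on $(0,T]$, regular on compact subintervals,
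that attains the data as $t\to0$. Let $M=\int_\T\vr\dx$, $P(t)=\int_\T\vr u\dx$, $P_0=P(0)$. By
\eqref{w5}, $|P'|\le|\F|_\cT$. Translate the motion by $X(t)=M^{-1}\int_0^t(P_0-P)$, adding $X'$ to the
velocity. In the channel, $X$ is horizontal. The new motion has the constant momentum $P_0$, its
energy is
\begin{equation}\label{w6}
\widetilde E=E+\frac{|P_0|^2-|P|^2}{2M},
\end{equation}
and its residual $\widetilde\F$ is the translate of $\F+\vr X''$. As $\widetilde\F$ annihilates
constants, we may restrict \eqref{i5} to fields with $\int_\T\vr\psi\dx=0$. These belong to $\cT$ and
annihilate $\vr X''$. Consequently,
\begin{equation}\label{w7}
\|\widetilde\F\|_*\le|\F|_\cT.
\end{equation}
\end{enumerate}

\subsection{From subsolutions to weak solutions}

\begin{Definition}[{\bf Subsolution}]\label{wD3}
Let $\cE\in C[0,\infty)$, $\cE\le\cE(0)=E_0$. A \emph{subsolution} with the profile $\cE$ is a
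concatenation of regular motions on intervals $[t_j,t_{j+1}]$, $j\in\mathbb{Z}$, whose union is
$(0,\infty)$, with the following properties: $\Psi$ and $u$ match at the times $t_j$;
$\Psi_t\to{\rm id}$ in $C^r$ and $u(t)\to u_0$ in $L^2$ as $t\to0$; and
\begin{equation}\label{w8}
E(t)+\frac d2\|\F(t)\|_*<\cE(t)\quad\mbox{on each }[t_j,t_{j+1}].
\end{equation}
\end{Definition}

We use the oscillatory lemma of \cite{DS} in its version with continuous coefficients, due to Donatelli,
Feireisl, and Marcati \cite{DFM}, see also \cite{Fei}. For a vector $\mathsf m$ and a symmetric traceless
matrix $\bH$, let
\[
e_\vr(\mathsf m,\bH)=\frac d2\lambda_{\max}\Big[\frac{\mathsf m\otimes\mathsf m}{\vr}-\bH\Big].
\]
This function is convex, its sublevel sets are bounded, and $e_\vr\ge|\mathsf m|^2/(2\vr)$, with equality
exactly if $\bH$ is the traceless part of $\mathsf m\otimes\mathsf m/\vr$, see \cite{DS}.

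\begin{Lemma}[{\bf Oscillatory lemma}]\label{wL1}
Let $U\subset\R\times\R^d$ be bounded and open, $d=2,3$. Let $\vr>0$, $\mathsf m$, $\bH$, $e$ be continuous
in $U$, with $e_\vr(\mathsf m,\bH)<e\le\overline e$ for a constant $\overline e$. Then there are vector
fields $z_i$ and symmetric traceless matrix fields $\mathbb{G}_i$ of class $C_c^\infty(U)$ such that
\[
\partial_tz_i+\Div\mathbb{G}_i=0,\qquad\Div z_i=0,\qquad e_\vr(\mathsf m+z_i,\bH+\mathbb{G}_i)<e
\ \mbox{ in }U,
\]
$z_i\to0$ weakly in $L^2(U)$, and, with a constant $c(\overline e)>0$,
\[
\liminf_{i\to\infty}\int_U\frac{|z_i|^2}{\vr}\dx\dt\ge c(\overline e)
\int_U\Big(e-\frac{|\mathsf m|^2}{2\vr}\Big)^2\dx\dt.
\]
\end{Lemma}

\begin{Proposition}\label{wP1}
Let $(\Psi,u)$ be a subsolution with the profile $\cE$, and let $\chi(t)=1_{\Omega_t^-}$.

Then there are infinitely many $v\in L^\infty_{\rm loc}((0,\infty)\times\T;\R^d)$ such that $(\chi,v)$ is an
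admissible weak solution. Its energy is at most $\cE(t)$ for all $t$ and equals $\cE(t)$ for a.a.\ $t$.
Moreover, $v(t)\to u_0$ strongly in $L^2$ as $t\to0$.
\end{Proposition}

\begin{proof}
Fix $I=[t_j,t_{j+1}]$. We first find a continuous symmetric matrix field $\bS$ on $I\times\T$ such that
\begin{equation}\label{w9}
\langle\F,\psi\rangle=-\int_\T\bS:\DD\psi\dx\ \mbox{ for smooth solenoidal }\psi,\qquad
E+\frac d2\|\bS\|_{L^1(\T)}<\cE\ \mbox{ on }I.
\end{equation}
As $r\ge3$, the function $h$ has an extension $\overline h\in C(I;C^1(\T))$, and the surface integral in
\eqref{w3} equals $\int_{\Omega_t^-}\nabla\overline h\cdot\psi\dx$. So $\F$ is represented by a function
$f\in C(I;L^q)$, $q>d$, which has zero mean because $\|\F\|_*<\infty$. The continuous field
$\bS_0=2\DD\Delta^{-1}f$ satisfies the identity in \eqref{w9}.

Let $t'\in I$. By the Hahn--Banach and Riesz theorems, the same identity at time $t'$ holds for a
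symmetric matrix valued measure $\mathfrak S$ of total variation $\|\F(t')\|_*$. If $J_\delta$ is a
mollifier, the smooth field $\mathbb N=J_\delta(\mathfrak S-\bS_0(t'))$ is orthogonal to $\DD\psi$ for all
solenoidal $\psi$, and
\[
\|\bS_0(t')+\mathbb N\|_{L^1}\le\|\F(t')\|_*+\|\bS_0(t')-J_\delta\bS_0(t')\|_{L^1}.
\]
For small $\delta$, the field $\bS_0(t)+\mathbb N$ therefore satisfies \eqref{w9} for $t$ near $t'$. A
partition of unity in time gives $\bS$.

Let $\mathsf m=\vr u$, let $\bH$ be the traceless part of $\vr u\otimes u-\bS$, and put
\[
e=\frac12\vr|u|^2+\frac d2|\bS|+\frac1{|\T|}\Big(\cE-E-\frac d2\|\bS\|_{L^1(\T)}\Big).
\]
Then $e_\vr(\mathsf m,\bH)\le\frac12\vr|u|^2+\frac d2|\bS|<e$. All these functions are bounded and
continuous in
\[
U=\big\{(t,x)\ \big|\ t_j<t<t_{j+1},\ x\in(-1,1)^d\setminus\Gamma_t\big\}.
\]
In the case of the channel we keep only the part $x_d>0$ of $U$, and reflect afterwards.

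Let $X_0$ be the set of solenoidal $z\in C_c^\infty(U)$ for which there is a symmetric traceless
$\mathbb G\in C_c^\infty(U)$ with $\partial_tz+\Div\mathbb G=0$ and $e_\vr(\mathsf m+z,\bH+\mathbb G)<e$.
Its closure $X$ in the weak topology of $L^2$ is compact, metrisable and convex. It is not a singleton,
by Lemma \ref{wL1}. The functional
\[
\mathcal I(z)=\int_U\Big(e-\frac{|\mathsf m+z|^2}{2\vr}\Big)\dx\dt\ge0
\]
is upper semicontinuous on $X$. Its points of continuity are therefore dense, and so infinite in number.
At each of them $\mathcal I=0$. Otherwise we could approximate the point by elements of $X_0$ and apply
Lemma \ref{wL1} to each of these, obtaining a sequence with the same limit along which $\mathcal I$ is
smaller by a fixed amount.

For such $z$, a weak limit of the matrix fields provides a bounded $\mathbb G$ with
$\partial_tz+\Div\mathbb G=0$ in $\R\times\T$ and $e_\vr(\mathsf m+z,\bH+\mathbb G)\le e$. In particular,
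$z$ is weakly continuous in time and vanishes at $t_j$ and $t_{j+1}$. Set $v=u+z/\vr$. Since
$\mathcal I(z)=0$, we have $\frac12\vr|v|^2=e$ a.e., and $\bH+\mathbb G$ is the traceless part of
$\vr v\otimes v$. The relations $\Div z=\Div(\chi z)=0$ hold in $X_0$, and hence in $X$. Together with
\eqref{w5} and \eqref{w9}, this shows that $(\chi,v)$ solves \eqref{w1}, \eqref{w2} on $I$. Its energy is
$\cE(t)$ for a.a.\ $t$, and at most $\cE(t)$ for all $t$ by weak lower semicontinuity.

We do this on every interval. As $v(t_j)=u(t_j)$, the pieces form a solution on $(0,\infty)$, and letting
$j\to-\infty$ produces the initial terms in \eqref{w1}, \eqref{w2}. For smooth solenoidal $\psi$, the
function $t\mapsto\int_\T\vr v\cdot\psi\dx$ is Lipschitz. Thus any weak limit point $v_*$ of $v(t)$,
$t\to0$, is solenoidal and satisfies $\int_\T\vr_0(v_*-u_0)\cdot\psi\dx=0$, whence $v_*=u_0$. The
convergence is strong by the energy inequality.
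\end{proof}

\section{Step 1 -- dissipation at the interface}
\label{s}

In this section we construct a subsolution for small times.

\subsection{The formal solution}

Let $\mathcal Z$ be the space of piecewise smooth solenoidal fields. Let $\mathcal B\subset\mathcal Z$
consist of the fields that are smooth on $\T$, and $\mathcal W\subset\mathcal Z$ of those tangent to
$\Gamma_0$. We denote by $s$ the signed distance from $\Gamma_0$, positive in $\Omega_0^+$, and write
$n=\nabla s$ in a tubular neighbourhood of $\Gamma_0$. Every $z\in\mathcal Z$ has a splitting
\begin{equation}\label{s1}
z=b+w,\qquad b\in\mathcal B,\quad w\in\mathcal W,\quad w^-=0,\ w^+=[z]\ \mbox{ on }\Gamma_0.
\end{equation}
To see this, extend $z\cdot n$ constantly along the normals, divide by the Jacobian of the normal
coordinates, and multiply by $n$. Add $\Div\big(s(\tau\otimes n-n\otimes\tau)\big)$, where $\tau$ is a
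smooth extension of the tangential part of $z^-$. The result is solenoidal near $\Gamma_0$ and equals
$z^-$ on $\Gamma_0$. After a cut--off, its divergence has compact support and zero mean in each component
of $\Omega\setminus\Gamma_0$, and is removed by a smooth field compactly supported there. We fix one
splitting for each $z$, the trivial one for $z=0$.

Let $\mathbb P$ be the orthogonal projection of $L^2(\T,\vr_0\dy)$ onto solenoidal fields. Thus
$\mathbb Pf=f-\vr_0^{-1}\nabla\pi$, where $\pi$ solves an elliptic transmission problem. By the standard
regularity theory, $\mathbb P$ maps piecewise smooth fields continuously into $\mathcal Z$.

Let $b(t)\in\mathcal B$ and a piecewise smooth field $w(t)$ depend smoothly on $t$, and let $\Psi$ be the
flow of $b$. In each of $\Omega_0^\pm$ we set
\begin{align}
\cA[b,w]&=\partial_t^2\Psi+2(\partial_tD\Psi)w+D^2\Psi(w,w)+D\Psi\,(\partial_tw+w\cdot\nabla w),\label{s2}\\
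\cM[b,w]&=\mathbb P\Big(D\Psi^T\cA[b,w]+\vr_-^{-1}1_{\Omega_0^-}\nabla\widetilde h\Big),\nonumber
\end{align}
where $\widetilde h$ is obtained from $h\circ\Psi_t|_{\Gamma_0}$ by extension along the normals and a
fixed cut--off. If $w(t)\in\mathcal W$, the formula
\begin{equation}\label{s3}
u\circ\Psi=\partial_t\Psi+D\Psi\,w
\end{equation}
defines a regular motion. Its particle paths are $\Psi_t(y(t))$ with $y'=w(t,y)$, so that $\cA[b,w]$ is
its acceleration. For solenoidal $\psi$, the field $\widetilde\psi=(D\Psi)^{-1}\psi\circ\Psi$ is again
solenoidal, and a change of variables gives
\begin{equation}\label{s4}
\langle\F,\psi\rangle=\int_\T\vr_0\,\cM[b,w]\cdot\widetilde\psi\dy.
\end{equation}

Let $b'\in\mathcal B$, let $w'$ be piecewise smooth, and let $j\ge0$. Adding $t^{j+1}b'$ to $b$ changes
$\Psi$ by $t^{j+2}b'/(j+2)+O(t^{j+3})$. As $D\Psi=\bI+O(t)$, we find, in all piecewise $C^l$ norms,
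\begin{equation}\label{s5}
\cM[b+t^{j+1}b',w+t^{j+1}w']=\cM[b,w]+(j+1)t^j\,\mathbb P(b'+w')+O(t^{j+1}).
\end{equation}
Suppose $\cM[b,w]=O(t^j)$, and let $b'+w'$ be the splitting of $-\frac1{j+1}\lim_{t\to0}t^{-j}\cM[b,w]$.
Then the expression \eqref{s5} is $O(t^{j+1})$. We call this the \emph{correction of order $j+1$}.

Starting from $z_0=u_0=b_0+w_0$ and making the corrections of orders $1,2,\dots$, we obtain fields
$z_j=b_j+w_j$. Through \eqref{s3}, the series $\sum t^jb_j$ and $\sum t^jw_j$ describe the formal power
series solution of \eqref{i1}--\eqref{i3}. Its slip is $[u]\circ\Psi=D\Psi\sum t^j[z_j]$.

\begin{Definition}[{\bf Slip of finite order}]\label{sD1}
The data have \emph{slip of order} $k\ge0$ if $[z_j]\equiv0$ for $j<k$ and $[z_k]\not\equiv0$.
\end{Definition}

Slip of order $0$ simply means $[u_0]\not\equiv0$. For the rest of this section, the data are assumed to
have slip of order $k$.

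\subsection{The dissipative layer}

Let $K$ be a smooth field, supported in the tubular neighbourhood, with $K\cdot n=0$ and $K=[z_k]$ on
$\Gamma_0$. Put $\bA=K\otimes n-n\otimes K$. Fix $\theta\in C^\infty(\R)$ that vanishes near $0$ and equals
$1$ outside $(-1,1)$. With positive constants $\mu$ and $c$ to be chosen later, define
\begin{gather*}
\Theta(\zeta)=-\frac{\mu}{\vr_\pm}\theta(\zeta)\ \mbox{ for }\pm\zeta\ge0,\qquad
\Lambda(\zeta)=\mu\big[(2k+1)(1-\theta)+(k+1)\zeta\theta'\big],\\
\ell=c\,t^{k+1},\qquad\zeta=s(y)/\ell.
\end{gather*}
Both profiles are smooth, $\Lambda$ is supported in $[-1,1]$, and
\begin{equation}\label{s6}
\vr_0\Theta'=-\mu\theta',\qquad\vr_0\big(k\Theta'-(k+1)\zeta\Theta''\big)=\Lambda',\qquad
\Lambda(0)=(2k+1)\mu.
\end{equation}
The field
\[
W=t^k\ell\,\Div\big(\Theta(\zeta)\bA\big)=t^k\Theta'(\zeta)K+c\,t^{2k+1}\Theta(\zeta)\Div\bA
\]
is solenoidal and vanishes near $\Gamma_0$, so $W(t)\in\mathcal W$ for $t>0$. We write
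\[
W=W_{\rm out}+W_{\rm in},\qquad W_{\rm out}=-c\mu\,t^{2k+1}\vr_0^{-1}\Div\bA.
\]
Then $W_{\rm in}$ is supported in the \emph{layer} $|s|\le\ell$.

Next we adjust the flow outside the layer. For $b=\sum_{j\le k}t^jb_j$ and $w=\sum_{j\le k}t^jw_j$, we have
$\cM[b,w+W_{\rm out}]=O(t^k)$ by \eqref{s5}. We apply to this expression the corrections of orders
$k+1,\dots,3k+2$. After that we add $t^{3k+2}b^\sharp/(3k+2)$ to $b$, where $b^\sharp\in\mathcal B$ is still
free. The resulting polynomials, again denoted by $b$ and $w$, satisfy
\begin{equation}\label{s7}
\cM[b,\overline w]=t^{3k+1}b^\sharp+O(t^{3k+2}),\qquad\overline w=w+W_{\rm out}.
\end{equation}
Our motion is the one given by \eqref{s3} with $b$ and $\widehat w=w+W\in\mathcal W$. It attains the data as
$t\to0$. By \eqref{s4},
\begin{equation}\label{s8}
\langle\F,\psi\rangle=\int_\T\vr_0\cM[b,\overline w]\cdot\widetilde\psi\dy
+\int_\T\mathcal R\cdot\psi\circ\Psi\dy,\qquad
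\mathcal R=\vr_0\big(\cA[b,\widehat w]-\cA[b,\overline w]\big).
\end{equation}

\subsection{Residual force and energy}

The function $\mathcal R$ is supported in the layer, where \eqref{s2} gives
\begin{equation}\label{s9}
\vr_0^{-1}\mathcal R=D\Psi\,\partial_tW_{\rm in}+2(\partial_tD\Psi)W_{\rm in}
+D^2\Psi(W_{\rm in},\widehat w+\overline w)
+D\Psi\big(\widehat w\cdot\nabla W_{\rm in}+W_{\rm in}\cdot\nabla\overline w\big).
\end{equation}
We write $O_*(t^j)$ for a function in the layer of the form $t^jf(t,y,s(y)/\ell)$, where, on either side of
$\Gamma_0$, the function $f(t,y,\zeta)$ is smooth up to $t=0$. For instance,
$s=c\,t^{k+1}\zeta=O_*(t^{k+1})$.

All coefficients of $w$ are tangent to $\Gamma_0$. For $j<k$, both traces of $w_j$ vanish, by \eqref{s1}.
Hence $w_j$ and $K\cdot\nabla w_j$ are divisible by $s$, and $w_j\cdot n$ is divisible by $s^2$ because
$\Div w_j=0$. It follows that
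\begin{equation}\label{s10}
\widehat w=t^k(w_k+\Theta'K)+O_*(t^{k+1}),\qquad\widehat w\cdot n=O_*(t^{2k+1}),\qquad
\overline w,\ K\cdot\nabla\overline w=O_*(t^k).
\end{equation}
Moreover, $W_{\rm in}=t^k\Theta'K+O_*(t^{2k+1})$ and $\nabla W_{\rm in}=O_*(t^{-1})\otimes n+O_*(t^k)$. The
last two terms in \eqref{s9} are therefore $O_*(t^{2k})$. In the first two we use
$\partial_t\zeta=-(k+1)\zeta/t$ and \eqref{s6}, obtaining
\begin{align}
\mathcal R&=t^{k-1}\Lambda'\,D\Psi\,K-2\mu t^k\theta'\,(\partial_tD\Psi)K+O_*(t^{2k})\nonumber\\
&=t^{k-1}\Lambda'K+t^k\partial_\zeta Z+O_*(t^{2k}),\label{s11}
\end{align}
where
\[
Z(t,y,\zeta)=\Lambda(\zeta)\frac{D\Psi-\bI}{t}K+2\mu\big(1-\theta(\zeta)\big)(\partial_tD\Psi)K.
\]
The matrix fields
\[
\bS_1=c\,t^{2k}\Lambda(\zeta)(K\otimes n+n\otimes K),\qquad\bS_2=c\,t^{2k+1}Z\otimes n
\]
are smooth across $\Gamma_0$ and supported in the layer. In terms of them, \eqref{s11} reads
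\begin{equation}\label{s12}
\mathcal R=\Div(\bS_1+\bS_2)+t^{2k}f(t,y,\zeta)1_{|s|\le\ell},\qquad f=O_*(1).
\end{equation}
The flow enters $f(0,\cdot,\cdot)$ only through the values $D\Psi=\bI$, $D^2\Psi=0$,
$\partial_tD\Psi=\nabla b_0$ at $t=0$. In particular, $f(0,\cdot,\cdot)$ does not depend on $b^\sharp$.

We insert \eqref{s12} in \eqref{s8}, with $\psi\in\cT$. The field $\bS_1$ is symmetric, and
$\|\bS_1\|_{L^1}\le C_*c^2t^{3k+1}$ with $C_*$ independent of $c$ and $b^\sharp$. Taking $q>k+1$, we get
\[
\Big|\int_\T(\bS_1+\bS_2):\big((\nabla\psi\circ\Psi)D\Psi\big)\dy\Big|
\le\|\bS_1\|_{L^1}+Ct^{2k+1}\ell^{1-1/q}\|\nabla\psi\|_{L^q}\le\big(C_*c^2+o(1)\big)t^{3k+1}.
\]
By \eqref{s7} and the equicontinuity of $\cT$, the remaining terms in \eqref{s8} are equal, uniformly in
$\psi\in\cT$, to
\[
t^{3k+1}\Big(\int_\T\vr_0b^\sharp\cdot\psi\dy+\int_{\Gamma_0}f_0\cdot\psi\dS+o(1)\Big),\qquad
f_0(y)=c\int_{-1}^1f(0,y,\zeta)\,{\rm d}\zeta.
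\]
The measure $f_0\dS$ is approximated, uniformly on $\cT$, by its mollifications $f_\delta$. Furthermore,
$\int_\T f_\delta\cdot\psi\dy=\int_\T\vr_0\,\mathbb P(f_\delta/\vr_0)\cdot\psi\dy$, and $\mathcal B$ is dense in
the range of $\mathbb P$. So we can choose $b^\sharp$ in such a way that the sum of the two integrals above
is at most $c^2$ on $\cT$. Then
\begin{equation}\label{s13}
|\F(t)|_\cT\le(C_*+2)c^2t^{3k+1}\quad\mbox{for small }t.
\end{equation}

To compute the energy, we take $\psi=u$ in \eqref{s8}, that is,
$\psi\circ\Psi=\partial_t\Psi+D\Psi\widehat w$. The first integral is $O(t^{3k+1})$ by \eqref{s7}. So is
$\int_\T\mathcal R\cdot\partial_t\Psi\dy$, by \eqref{s12} and an integration by parts. In the remaining term
we use \eqref{s10} and $\mathcal R=t^{k-1}\Lambda'K+O(t^k)$. As $w_k^-=0$ and $w_k^+=K$ on $\Gamma_0$, relation
\eqref{w4} yields
\[
\frac{\rm d}{\dt}E=-c\kappa\,t^{3k}+O(t^{3k+1}),\qquad
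\kappa=\Big(\Lambda(0)-\int_{-1}^1\Lambda'\Theta'\,{\rm d}\zeta\Big)\int_{\Gamma_0}|K|^2\dS.
\]
By \eqref{s13}, $P(t)-P_0=O(t^{3k+2})$. The quantity \eqref{w6} thus satisfies
\begin{equation}\label{s14}
\widetilde E(t)=E_0-\frac{c\kappa}{3k+1}t^{3k+1}+O(t^{3k+2}).
\end{equation}

We can now fix the parameters. Since $\Lambda(0)=(2k+1)\mu$, whereas $\Lambda'\Theta'=O(\mu^2)$, we first
choose $\mu$ so that $\kappa>0$. This determines $C_*$. The gain in \eqref{s14} is linear in $c$ and the
cost in \eqref{s13} is quadratic, so we next choose $c$ with $\frac d2(C_*+2)c<\kappa/(3k+1)$. Finally, we
choose $b^\sharp$ as above. Then there are $\gamma>0$ and $T\in(0,1]$ such that
\begin{equation}\label{s15}
\widetilde E(t)+\frac d2|\F(t)|_\cT\le E_0-2\gamma t^{3k+1}\quad\mbox{for }0<t\le T.
\end{equation}

\subsection{Removing the slip}

A part of the gain in \eqref{s15} will be spent on making the velocity smooth. Any element of $\mathcal W$
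is an $L^2$ limit of smooth solenoidal fields that vanish near $\Gamma_0$. Indeed, a field orthogonal to
all of these is the gradient of an $H^1$ function in each phase, and is therefore orthogonal to
$\mathcal W$. Consequently, $\widehat w$ can be approximated in $C^1([T/2,T];L^2)$ by polynomials $w^\flat(t)$
whose coefficients are such fields.

Fix a smooth function $\lambda(t)$ that vanishes for $t\le T/2$ and equals $1$ near $T$. We replace
$\widehat w$ by $\widehat w+\delta w$, where $\delta w=\lambda(w^\flat-\widehat w)$. The interface is not
affected. The first term on the right--hand side of \eqref{w5} changes by
\[
\frac{\rm d}{\dt}\int_\T\vr_0\,(D\Psi\,\delta w)\cdot\psi\circ\Psi\dy,
\]
which is at most $C\|\delta w\|_{C^1([T/2,T];L^2)}\|\psi\|_{H^1}$. The second term, as well as
$\widetilde E$, depends continuously on the velocity in $L^2$, uniformly for $\psi\in\cT$. For a
sufficiently good approximation, \eqref{s15} therefore persists with $\gamma$ in place of $2\gamma$. It
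remains to adjust the total momentum, using \eqref{w6} and \eqref{w7}.

The outcome of this section is the following statement.

\begin{Theorem}[{\bf The motion constructed in Step 1}]\label{sT1}
Let the data have slip of order $k$.

Then there are $\gamma>0$, $T\in(0,1]$, and a motion on $(0,T]$, regular on compact subintervals, such that:
\begin{itemize}
\item $\Psi_t\to{\rm id}$ in $C^r$ and $u(t)\to u_0$ in $L^2$ as $t\to0$;
\item $E(t)+\frac d2\|\F(t)\|_*\le E_0-\gamma t^{3k+1}$ for $0<t\le T$;
\item $u(T)\in C^\infty(\T;\R^d)$.
\end{itemize}
\end{Theorem}

\section{Step 2 -- continuation with a small stress}
\label{c}

Fix an integer $m>r+d/2$, and let $V\subset C^r$ be the Hilbert space of solenoidal fields in
$H^m(\T;\R^d)$. For $0<\ep\le1$ and a density $\vr$ with values in $\{\vr_+,\vr_-\}$, we set
\[
a_\vr(\phi,\varphi)=\int_\T\big(\vr\,\phi\cdot\varphi+\ep^{2m}\nabla^m\phi:\nabla^m\varphi\big)\dx,\qquad
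N(\phi)=\|\DD\phi\|_{L^\infty}+\ep\|\nabla^2\phi\|_{L^\infty}.
\]
The form $a_\vr$ will replace the inertia of the fluids. This is a higher order variant of the Voigt
regularisation, cf.\ \cite{CLT}.

\subsection{A regularised projection}

In this subsection, unlabelled constants depend only on $d$, $m$ and $\vr_\pm$. We call a density on the
unit ball $B_1$ \emph{flat} if it equals $\vr_+$ in a half--space and $\vr_-$ in its complement. The
half--space may contain the ball or miss it. Two known results will be used.
\begin{itemize}
\item If $\vr$ is flat and $\pi\in H^1(B_1)$ solves $\Div(\vr^{-1}\nabla\pi)=0$, then
\begin{equation}\label{c1}
\|\nabla\pi\|_{L^\infty(B_{1/2})}\le C\|\nabla\pi\|_{L^2(B_1)}.
\end{equation}
This is the gradient bound for laminates of Chipot, Kinderlehrer, and Vergara--Caffarelli \cite{CKV}, see
also \cite{LN}.
\item There is a linear operator assigning to each solenoidal $z\in L^2(B_1)$ an antisymmetric matrix
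field $\bA$ with
\begin{equation}\label{c2}
\Div\bA=z,\qquad\|\bA\|_{H^{j+1}(B_1)}\le C\|z\|_{H^j(B_1)},\quad 0\le j\le m,
\end{equation}
see Costabel and McIntosh \cite{CM}.
\end{itemize}

We begin with a local estimate, proved by the compactness method of Avellaneda and Lin \cite{AL}. Denote
\[
Q(R)=\frac1{|B_R|}\int_{B_R}\big(|z|^2+\ep^{2m}|\nabla^mz|^2\big)\dx.
\]

\begin{Lemma}\label{cL1}
There are $\vartheta\in(0,\frac14]$, $\delta_1\in(0,1)$ and $C_1$ with the following property. Let
$\ep\le\delta_1$, and let $\vr:B_1\to\{\vr_+,\vr_-\}$ be $\delta_1$--close in $L^1(B_1)$ to a flat density.
Let $z\in H^m(B_1)$ be solenoidal, and suppose $a_\vr(z,\varphi)=\int f\cdot\varphi\dx$ for all solenoidal
$\varphi\in H^m$ compactly supported in $B_1$.

Then
\[
Q(\vartheta)\le\vartheta^{-1/2}Q(1)+C_1\|f\|_{L^2(B_1)}^2.
\]
\end{Lemma}

\begin{proof}
Fix $\vartheta\le\frac14$ and suppose that no $\delta_1$, $C_1$ will do. We get sequences $\ep_i\to0$,
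$\vr_i$, $z_i$, $f_i$ with
\[
Q_i(1)=1,\qquad\vartheta^{-d}\ge Q_i(\vartheta)>\vartheta^{-1/2}+i\|f_i\|_{L^2}^2 .
\]
Thus $f_i\to0$ in $L^2$. Along a subsequence, $\vr_i$ converges in $L^1$ to a flat density $\vr$, and
$z_i\to z$, $\vr_iz_i\to\vr z$ weakly in $L^2$. In the limit, $\Div z=0$ and $\vr z$ is a gradient. By
\eqref{c1}, $|z|\le C$ in $B_{1/2}$.

Let $\bA_i$, $\bA$ be the potentials \eqref{c2} of $z_i$, $z$. Then $\bA_i\to\bA$ strongly in $L^2$. Since
$\|\bA_i\|_{H^1}+\ep_i^m\|\bA_i\|_{H^{m+1}}\le C$, interpolation gives $\ep_i^m\|\bA_i\|_{H^m}\le C\ep_i$.
Take $\xi\in C_c^\infty(B_{2\vartheta})$ with $0\le\xi\le1$ and $\xi=1$ on $B_\vartheta$. We test the equation
with $\Div(\xi\bA_i)=\xi z_i+\bA_i\nabla\xi$. The $m$--th derivative of this field differs from
$\xi\nabla^mz_i$ by terms containing at most $m$ derivatives of $\bA_i$. Consequently,
\[
\lim_{i\to\infty}\int\xi\big(\vr_i|z_i|^2+\ep_i^{2m}|\nabla^mz_i|^2\big)\dx
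=-\int\vr z\cdot\bA\nabla\xi\dx=\int\xi\vr|z|^2\dx\le C\vartheta^d .
\]
The second equality holds because the gradient $\vr z$ is orthogonal to $\Div(\xi\bA)$. Hence
$\limsup Q_i(\vartheta)\le C_2$, with $C_2$ independent of $\vartheta$. This is a contradiction as soon as
$\vartheta^{-1/2}>C_2$.
\end{proof}

The next lemma is the key estimate. The geometry of the interface affects only the admissible range of
$\ep$, and not the constants $\delta_0$ and $C$.

\begin{Lemma}[{\bf Uniform bounds for the projection}]\label{cL2}
There are $\delta_0\in(0,\frac12]$ and $C$ with the following property. Let $\vr_*$ be a two--phase density
whose interface $\Gamma_*$ is a closed embedded $C^2$ hypersurface, and let $\ep\le\ep_0(\Gamma_*)$. Let
$\Phi$ be a volume preserving diffeomorphism of $\T$ with
\begin{equation}\label{c3}
e^{-\delta_0}|\xi|\le|D\Phi\,\xi|\le e^{\delta_0}|\xi|\quad\mbox{for all }\xi\in\R^d,
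\end{equation}
and put $\vr=\vr_*\circ\Phi^{-1}$. Given a smooth solenoidal $\psi$ with $\|\DD\psi\|_{L^\infty}\le1$, define
$\phi\in V$ by
\begin{equation}\label{c4}
a_\vr(\phi,\varphi)=\int_\T\vr\psi\cdot\varphi\dx\quad\mbox{for all }\varphi\in V.
\end{equation}

Then
\[
\|\phi-\psi\|_{L^\infty}\le C\ep,\qquad N(\phi)\le C.
\]
\end{Lemma}

\begin{proof}
\emph{Constant densities.} Let $L=\ep^{2m}(-\Delta)^m$, $T_\pm=(\vr_\pm+L)^{-1}$, and
$\phi_\pm=\vr_\pm T_\pm\psi$. A smooth symbol of negative order on $\R^d$ is the Fourier transform of an
integrable function, as a dyadic decomposition shows. After scaling, it follows that the operators
\[
\ep^j\nabla^jT_\pm\quad(j\le2m-1),\qquad\ep^j\nabla^jT_+T_-\quad(j\le4m-1)
\]
are bounded on $L^\infty(\T)$, uniformly in $\ep$. We also have the identity
\[
\partial_i\partial_j\psi_l=\partial_i(\DD\psi)_{jl}+\partial_j(\DD\psi)_{il}-\partial_l(\DD\psi)_{ij}.
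\]
Together with $\psi-\phi_\pm=\vr_\pm^{-1}L\phi_\pm$, these facts yield
\begin{equation}\label{c5}
|\DD\phi_\pm|\le C,\qquad|\nabla^j\phi_\pm|\le C\ep^{1-j}\quad(2\le j\le2m),\qquad|\psi-\phi_\pm|\le C\ep.
\end{equation}
Furthermore, $\phi_+-\phi_-=(\vr_+-\vr_-)LT_+T_-\psi=\Div\bA$, with the antisymmetric field
\[
\bA=-(\vr_+-\vr_-)\,\ep^{2m}(-\Delta)^{m-1}T_+T_-(\nabla\psi-\nabla\psi^T).
\]
This expression involves $2m-2$ derivatives of $\DD\psi$. Hence $|\nabla^j\bA|\le C\ep^{2-j}$ for
$0\le j\le2m+1$.

\emph{Gluing.} Let $\omega$ be the convolution of the indicator of the $+$ phase with a standard mollifier
supported in $B_\ep$. The solenoidal field
\[
\overline\phi=\phi_-+\Div(\omega\bA)
\]
coincides with $\phi_\pm$ in the respective phases, outside the closed $\ep$--neighbourhood $\Gamma^\ep$ of
$\Phi(\Gamma_*)$. By \eqref{c5} and the bounds on $\bA$,
\begin{equation}\label{c6}
|\overline\phi-\psi|+|L\overline\phi|\le C\ep,\qquad N(\overline\phi)\le C.
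\end{equation}
The difference $z=\phi-\overline\phi$ therefore solves
\begin{equation}\label{c7}
a_\vr(z,\varphi)=\int_\T f\cdot\varphi\dx\ \mbox{ for }\varphi\in V,\qquad
f=\vr\psi-(\vr+L)\overline\phi,\qquad|f|\le C\ep\,1_{\Gamma^\ep}.
\end{equation}

\emph{Geometry.} Lift $\Phi$ to $\R^d$. The maps $y\mapsto(\Phi^{-1}(x+Ry)-\Phi^{-1}(x))/R$ fix the origin
and are $e^{\delta_0}$--bi--Lipschitz. By the Arzel\`a--Ascoli theorem, their uniform distance on $B_1$ from
the set of linear isometries tends to zero with $\delta_0$, independently of $\Phi$, $x$ and $R$. In a small
ball of radius $2R$, the density $\vr_*$ agrees with a flat one outside a slab of width $C(\Gamma_*)R^2$.
We can thus fix $\delta_0$, depending only on $\delta_1$, $d$, $\vr_\pm$, and then
$R_0=R_0(\Gamma_*)\le\frac14$, so that $\vr(x+R\,\cdot)$ is $\delta_1$--close to a flat density for all $x$
and all $R\le R_0$. The set $\Phi^{-1}(\Gamma^\ep\cap B_R(x))$ lies in a ball of radius $2R$, within
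distance $2\ep$ of $\Gamma_*$. After decreasing $R_0$, we therefore also have
\begin{equation}\label{c8}
|\Gamma^\ep\cap B_R(x)|\le C\ep R^{d-1}\quad\mbox{for }\ep\le R\le R_0.
\end{equation}

\emph{Iteration.} Consider $Q(R)$ on balls centred at an arbitrary point $x$. By \eqref{c7}, \eqref{c8} and
the rescaled Lemma \ref{cL1},
\[
(\vartheta R)^{1/2}Q(\vartheta R)\le R^{1/2}Q(R)+C\ep^3R^{-1/2}\quad\mbox{for }\ep/\delta_1\le R\le R_0.
\]
The choice $\varphi=z$ in \eqref{c7} gives $Q(R_0)\le C(\Gamma_*)\ep^3$. We iterate from $R_0$ down to the
first radius $R=\vartheta^jR_0$ below $\ep/\delta_1$. This radius is comparable to $\ep$, and summing the
geometric series we get
\[
Q(R)\le C\ep^2+C(\Gamma_*)\ep^{5/2}\le2C\ep^2\quad\mbox{if }\ep\le\ep_0(\Gamma_*).
\]
As $m>2+d/2$, the Sobolev inequality on $B_R(x)$ gives $|z|+\ep|\nabla z|+\ep^2|\nabla^2z|\le C\ep$ at $x$.
Together with \eqref{c6}, this completes the proof.
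\end{proof}

\subsection{The damped system}

By a \emph{state} we mean the image of $\Omega_0^\pm$ under a volume preserving $C^r$ diffeomorphism,
together with a velocity $u_*\in V$. Its interface, density and energy are denoted by $\Gamma_*$, $\vr_*$
and $E_*$. We show that a state can be continued until either a unit of time has passed or a definite
amount of energy has been lost.

\begin{Lemma}\label{cL3}
For each $\eta>0$ there is $\alpha>0$ with the following property. For any state with $E_*\le E_0$ and any
$\beta\in(0,1]$, there is a regular motion on an interval $[0,\tau]$, $0<\tau\le1$, which starts from this
state and satisfies $u(\tau)\in V$,
\[
\|\F(t)\|_*\le\eta,\quad E(t)\le E_*+\beta\ \mbox{ on }[0,\tau],\qquad
E(\tau)\le E_*+\beta-\frac{\alpha^2}2\ \mbox{ if }\tau<1.
\]
\end{Lemma}

\begin{proof}
Constants $C$ may now depend also on $\sigma$, $g$ and $E_0$, but not on the state, nor on $\alpha$,
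$\beta$, $\ep$. Let $0<\alpha\le\delta_0$. The parameter $\ep$ will be chosen after $\alpha$ and will depend
on the state.

\emph{Damping.} The function $N$ is a continuous seminorm on $V$. Its Moreau--Yosida envelopes are convex,
non--negative, vanish at $0$, and converge to $N$ uniformly. Their derivatives are Lipschitz, and each
value of such a derivative is a subgradient of $N$ at some point, see \cite{Bre}. Taking for $B$ the
derivative of an envelope within $\alpha/2$ of $N$, we obtain a Lipschitz map $B:V\to V^*$ such that
\begin{equation}\label{c9}
|\langle B(u),\varphi\rangle|\le N(\varphi),\qquad\langle B(u),u\rangle\ge\max\{N(u)-\alpha/2,\,0\}.
\end{equation}

We solve, with $\Phi_0={\rm id}$ and $u(0)=u_*$, the system
\begin{align}
\partial_t\Phi&=u\circ\Phi,\qquad\vr=\vr_*\circ\Phi^{-1},\qquad\Gamma_t=\Phi_t(\Gamma_*),\nonumber\\
a_\vr(\partial_tu,\varphi)&=-\int_\T\vr(u\cdot\nabla u)\cdot\varphi\dx-\int_{\Gamma_t}h\,\varphi\cdot n\dS
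-\alpha\langle B(u),\varphi\rangle\quad\mbox{for all }\varphi\in V.\label{c10}
\end{align}
To this end, write each integral $\int\vr F\dx$ as $\int\vr_*\,F\circ\Phi\dy$, and the surface term as the
integral of $\sigma(\bI-n\otimes n):\nabla\varphi+(\vr_--\vr_+)G\varphi\cdot n$ over the parametrised surface
$\Phi|_{\Gamma_*}$. Since $V\subset C^2$ and $a_\vr$ is coercive, \eqref{c10} is then an ordinary
differential equation for $(\Phi,u)\in C^1\times V$, with a locally Lipschitz right--hand side on the open
set $\det D\Phi>0$. Its solution $\Phi$ is the flow of $u\in C^1_tC^r_x$, so it defines a regular motion.

Let $Y=\ep^{2m}\|\nabla^mu\|_{L^2}^2$. The choice $\varphi=u$, together with \eqref{w4}, gives
\begin{equation}\label{c11}
\frac{\rm d}{\dt}\Big(E+\frac Y2\Big)=-\alpha\langle B(u),u\rangle\le0.
\end{equation}
Thus $u$ is bounded in $V$, and the solution exists for all times. We take $\ep\le\ep_0(\Gamma_*)$ so small
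that $Y(0)\le\min\{\alpha,\beta\}$. Then
\begin{equation}\label{c12}
E(t)\le E_*+\beta,\qquad\|u\|_{L^2}+Y+|\Gamma_t|\le C.
\end{equation}
Let $\tau$ be the largest time in $(0,1]$ with $\int_0^\tau N(u)\dt\le\alpha$. If $\tau<1$, then equality
holds, and \eqref{c9}, \eqref{c11} give $E(\tau)\le E_*+\beta-\alpha^2/2$. It remains to estimate $\F$ on
$[0,\tau]$.

\emph{Curvature.} Differentiating the equation for $\Phi$, we find
\[
\big|\partial_t|D\Phi\,\xi|\big|\le\|\DD u\|_{L^\infty}|D\Phi\,\xi|,\qquad
\partial_t|D^2\Phi|\le\|\DD u\|_{L^\infty}|D^2\Phi|+\|\nabla^2u\|_{L^\infty}|D\Phi|^2.
\]
Hence \eqref{c3} holds on $[0,\tau]$, and $|D^2\Phi|\le C\alpha/\ep$. The curvature of $\Gamma_t$ is
therefore bounded by $C\alpha/\ep+C(\Gamma_*)$. Decreasing $\ep$ once more and using \eqref{c12}, we obtain
\begin{equation}\label{c13}
\ep\int_{\Gamma_t}|h|\dS\le C\alpha.
\end{equation}

\emph{Residual force.} Fix $t\in[0,\tau]$. Let $\psi$ be as in \eqref{i5}, and let $\phi$ be given by
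\eqref{c4}. Then $\int_\T\vr\,\partial_tu\cdot\psi\dx=a_\vr(\partial_tu,\phi)$. Using $\varphi=\phi$ in
\eqref{c10}, we arrive at
\[
\langle\F,\psi\rangle=\int_\T\vr(u\cdot\nabla u)\cdot(\psi-\phi)\dx+\int_{\Gamma_t}h\,(\psi-\phi)\cdot n\dS
-\alpha\langle B(u),\phi\rangle.
\]
By interpolation, $\ep\|\nabla u\|_{L^2}\le\|u\|_{L^2}^{1-1/m}Y^{1/(2m)}$. Thus Lemma \ref{cL2}, together
with \eqref{c9}, \eqref{c12} and \eqref{c13}, yields
\begin{equation}\label{c14}
\|\F\|_*\le C\big(Y^{1/(2m)}+\alpha\big).
\end{equation}
In particular, $\|\F\|_*\le C$. This bound improves itself. Indeed, by \eqref{c11} and \eqref{w4},
\[
\frac12\frac{\rm d}{\dt}Y\le-\langle\F,u\rangle\le\|\F\|_*\|\DD u\|_{L^\infty}\le CN(u),
\]
so that $Y\le C\alpha$ on $[0,\tau]$. Returning to \eqref{c14}, we get $\|\F\|_*\le C\alpha^{1/(2m)}$. This is
at most $\eta$ if $\alpha$ is small, independently of the state.
\end{proof}

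Now let $E_*+\eta\le E_0$, $0<\eta\le1$. We apply Lemma \ref{cL3} repeatedly, starting each time from the
state just reached and taking $\beta=2^{-j}\eta$ in the $j$--th application, $j\ge1$. The energy stays below
$E_*+\eta$, so the same $\alpha$ serves throughout, although $\ep$ changes. Each step shorter than $1$ costs
$\alpha^2/2$, and the energy is bounded from below. There are therefore only finitely many such steps, and
the motion extends to all times. We have arrived at the continuation principle.

\begin{Theorem}[{\bf The motion constructed in Step 2}]\label{cT1}
Let a state and $\eta\in(0,1]$ be given, with $E_*+\eta\le E_0$.

Then there is a locally finite concatenation of regular motions on $[0,\infty)$ that starts from this
state and satisfies
\[
\|\F(t)\|_*\le\eta,\qquad E(t)\le E_*+\eta\qquad\mbox{for all }t\ge0.
\]
\end{Theorem}

\section{Global weak solutions}
\label{m}

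\subsection{Vortex sheets}

Let the data have slip of order $k$. We follow the motion of Theorem \ref{sT1} up to the time $T$, and
continue it by Theorem \ref{cT1}, with $\eta\le1$ such that $(1+\frac d2)\eta\le\frac\gamma2T^{3k+1}$. The
resulting motion satisfies
\[
E(t)+\frac d2\|\F(t)\|_*\le E_0-\frac\gamma2\min\{t,T\}^{3k+1}<E_0-\gamma_0\min\{t,1\}^{3k+1}
\quad\mbox{for all }t>0,
\]
where $\gamma_0=\frac\gamma4T^{3k+1}$. It is thus a subsolution for every continuous profile lying between
the right--hand side and $E_0$. Proposition \ref{wP1} now gives our main result.

\begin{Theorem}[{\bf Global existence}]\label{mT1}
Let $d=2,3$, $\vr_\pm>0$, $\sigma>0$, $r\ge3$, and let $\Omega$ be the torus or the channel. Let $\Gamma_0$ be
a smooth interface and $u_0$ a piecewise smooth solenoidal velocity tangent to $\partial\Omega$, as
specified in Section \ref{w}. Suppose that $[u_0]\not\equiv0$, in which case $k=0$, or more generally that
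the data have slip of some finite order $k$.

Then there is $\gamma_0>0$ such that, for any continuous function $\cE$ with
\[
E_0-\gamma_0\min\{t,1\}^{3k+1}\le\cE(t)\le E_0,\qquad t\ge0,
\]
the system \eqref{i1}--\eqref{i3} has infinitely many admissible weak solutions in
$[0,\infty)\times\Omega$ with the following properties:
\begin{itemize}
\item $E(t)=\cE(t)$ for a.a.\ $t$, and $E(t)\le\cE(t)$ for all $t\ge0$.
\item $\Gamma_t=\Psi_t(\Gamma_0)$, where the $\Psi_t$ are volume preserving diffeomorphisms of
$\overline\Omega$, and $\Psi\in C([0,\infty);C^r)$.
\item The velocity is bounded on compact subsets of $(0,\infty)\times\overline\Omega$, and $u(t)\to u_0$
strongly in $L^2$ as $t\to0$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{mR1}
For a strictly decreasing $\cE$, these solutions differ from any classical solution on every interval
$(0,t)$. Thus surface tension, which makes the vortex sheet problem locally well posed, does not give
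weak--strong uniqueness in the class of Definition \ref{wD1}. This is in contrast with the viscous case
\cite{FH}.
\end{Remark}

\subsection{Irrotational data}

Suppose that $u_0$ is irrotational in each phase, as in the classical theory of interfacial waves. If
$[u_0]\not\equiv0$, Theorem \ref{mT1} applies. Otherwise $u_0$, reflected if necessary, is a continuous,
solenoidal and irrotational field on $\T$, and hence a constant. In the channel this constant is
horizontal. After a Galilean transformation we may assume $u_0=0$.

In this case, $z_1=-\mathbb P(\vr_-^{-1}1_{\Omega_0^-}\nabla\widetilde h)$ is a gradient in each phase. If
$[z_1]\not\equiv0$, Theorem \ref{mT1} applies with $k=1$. Otherwise $z_1$ is constant, for the same reason as
before, and
\[
\int_\T\vr_0|z_1|^2\dy=-\int_{\Gamma_0}h\,z_1\cdot n\dS=0.
\]
Then $\F=0$ for the motion $u\equiv0$, by \eqref{s4}. The data are thus an \emph{equilibrium}, that is, a
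solution at rest. This proves the following alternative.

\begin{Theorem}[{\bf Irrotational data}]\label{mT2}
Let $\Gamma_0$ be smooth, and let $u_0$ be piecewise smooth, solenoidal, tangent to $\partial\Omega$, and
irrotational in each phase.

Then \eqref{i1}--\eqref{i3} has a global admissible weak solution with a $C^r$ interface and with
$E(t)=E_0$ for a.a.\ $t$. Unless the data are an equilibrium, up to a Galilean transformation, there are
infinitely many such solutions.
\end{Theorem}

\section{Conclusion}

We have shown that the two--fluid Euler system with surface tension has global weak solutions, satisfying
the energy inequality, for every smooth vortex sheet and for all piecewise smooth irrotational data. The
capillary force in \eqref{w2} is that of the actual interface, which stays regular and keeps its topology.
The slip between the fluids releases a small amount of energy at once, and any positive amount sustains a
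Reynolds stress strong enough to prevent all later singularities of the mean flow.

The result has limits. The data are piecewise smooth, and both densities are positive. Admissibility
refers to the total energy, and we do not claim a local energy inequality. Finally, rotational data whose
slip vanishes to infinite order are not covered by Theorem \ref{mT1}. If such data have a piecewise smooth
classical solution that develops a slip at some time, the theorem can be applied from that time on. The
case of a classical solution that breaks down without ever developing a slip remains open.

\end{document}
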